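# Prolongation and fundamental invariants of filtered structures without the constant-symbol hypothesis

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Hong and Morimoto [HM] study geometric structures of **constant symbol** on filtered manifolds. Let $\mathfrak g$ be the Tanaka prolongation of the symbol and $\mathfrak m=\mathfrak g_{<0}$. Following Singer–Sternberg and Tanaka [T1], they construct a $\mathfrak g$-valued absolute parallelism.

Their main theorem on invariants [HM, Theorem 5.1] gives a fundamental system. It consists of the entire components $\kappa_{[i]}$ and $\tau_{[i]}$ of the structure function for which $H^2_i(\mathfrak m,\mathfrak g)\ne0$, respectively $H^1_{i-1}(\mathfrak m,\mathfrak g)\neq0$, with all their horizontal and vertical derivatives. They leave non-constant symbols to future work.

The best related results I know are these.

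* Hong–Hwang [HH] construct a parallelism for non-constant symbols, and Doubrov–Zelenko [DZ] extend it to generalized pseudo-product structures. Both require finite-dimensional prolongations of constant graded dimension.
* When a normal Cartan connection exists, its harmonic curvature is known to be fundamental [T2, C]. This requires constant symbol.
* Lie–Tresse theorems [KL, A] give finite generation of differential invariants under genericity or regularity hypotheses.

This paper proves three things.

1. **Theorem 1 removes the constant-symbol hypothesis.** At every point we obtain a parallelism and a cohomological fundamental system. The prolongation may be infinite-dimensional, and its dimension may jump. The system is also smaller than that of [HM]: we use only cohomology classes, and differentiate only along generators of $\mathfrak m$.
2. **Theorem 2 shows that this system is minimal** under a condition satisfied by all $G$-structures of depth at most two. It also extracts a complete system of invariants whose values can be prescribed freely.
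3. **Theorem 3 makes the same reduction on the prolongations of [HM] themselves**, in every order.

The method combines normal forms in the style of Chern–Moser [CM], the Gelfand–Kazhdan form [GK], and the recurrence principle of moving frames [OP]. The finiteness argument is the usual Noetherian one; compare [M1].

## 2. Setting and main results

### Privileged charts

Give the coordinates $x_i$ of $V=\mathbb R^n$ positive integer weights $w_i$. Put $\mu=\max w_i$ and $\delta_t=\operatorname{diag}(t^{w_i})$. With $\deg\partial_i=-w_i$, the polynomial vector fields form a graded Lie algebra $\mathfrak W=\bigoplus_{j\ge-\mu}\mathfrak W_j$. A hat on a graded space denotes completion. The standard flag is $V^{-j}=\operatorname{span}\{e_i:w_i\le j\}$, and $\mathrm{Fl}$ is the manifold of flags with these dimensions.

Let $F$ be a flag of subbundles of $TM$ with these ranks. It is a *filtration* if $[F^{-i},F^{-j}]\subset F^{-i-j}$. A formal chart $\phi:(V,0)\to(M,p)$ is *privileged* if it pulls sections of $F^{-j}$ back into $\widehat{\mathfrak W}_{\ge-j}$. For a filtration with adapted local frame $Y_i\in F^{-w_i}$, we use these standard facts [CP].

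* The charts $x\mapsto\exp(\sum x_iY_i)(p)$ are privileged.
* Privileged charts form a principal bundle $\mathcal P$ with group $\mathcal G=\mathcal G_0\ltimes\exp\widehat{\mathfrak W}_{>0}$. Here $\mathcal G_0$ consists of the polynomial diffeomorphisms commuting with $\delta_t$.
* The components $\hat Y_i$ of degree $-w_i$ of $\phi^*Y_i$ form a frame and span a Lie algebra isomorphic to $\operatorname{gr}T_pM$.

Put $\mathcal P^\ell=\mathcal P/\exp\widehat{\mathfrak W}_{>\ell}$. This is a finite-dimensional manifold.

### Structures

Let $\Gamma$ be the group of $r$-jets of diffeomorphisms of $(V,0)$. A *type* consists of an analytic $\Gamma$-manifold $E$, an equivariant analytic map $\pi:E\to\mathrm{Fl}$, and an action $\lambda_t$ of $\mathbb R_{>0}$ on $E$ such that
$$\lambda_t(ge)=(\delta_t^{-1}g\delta_t)\lambda_te,\qquad \pi\lambda_t=\delta_t^{-1}\pi. \tag{1}$$
We require each fixed point of $\lambda$ over the standard flag to have an invariant analytic chart in which $\lambda_t$ is diagonal with integer weights.

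A *structure* $S$ is a smooth equivariant map from the $r$-th order frame bundle of $M$ to $E$. It determines the flag $F=\pi S$. In a formal chart $\phi$ it becomes the formal map
$$s(\phi)(x)=S\big(j^r_0\phi(x+\cdot)\big).$$
Put $(\Delta_ts)(x)=\lambda_ts(\delta_tx)$. We call $S$ *admissible* if $F$ is a filtration and the nilpotent approximation
$$s_0(\phi)=\lim_{t\to0}\Delta_ts(\phi)$$
exists, jet by jet, and is continuous in $\phi\in\mathcal P$. We call $s_0(\phi)$ a *symbol* of $S$ at $\phi(0)$.

By (1), $\Delta_t(g^*s)=(\delta_t^{-1}g\delta_t)^*\Delta_ts$. Hence $s_0(\phi g)=g_0^*s_0(\phi)$, where $g_0$ is the $\mathcal G_0$-part of $g\in\mathcal G$. So admissibility can be checked along local sections of $\mathcal P$.

**Examples.**

(a) Let $E_0$ be any analytic manifold with an analytic action of the graded linear group $GL_0(V)$. Let the flag stabilizer $P$ act through its quotient $GL_0(V)$. Put $E=GL(V)\times_PE_0$ and $\lambda_t[a,e]=[\delta_t^{-1}a\delta_t,e]$.

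Every such structure on a filtered manifold is admissible. Indeed, if $a$ and $\hat a$ are the matrices of the frames $\phi^*Y_i$ and $\hat Y_i$, then $\Delta_t[a(x),e(x)]\to[\hat a(x),e(0)]$. This covers equiregular distributions, sub-Riemannian and CR structures on them, and all filtered $G$-structures with $G$ closed. The symbol may vary arbitrarily.

(b) One may adjoin tensor fields, with $\lambda_t=t^c\delta_t^{-1}$ and $c$ a large integer. If $\mu\le2$, one may also adjoin linear connections or projective structures, with $\lambda_t=\delta_t^{-1}$. The added weights are nonnegative, so admissibility persists.

### The algebra of a symbol

Fix a symbol $\sigma$ of an admissible structure at a point $p$. A diagonalizing chart centred at $\sigma(0)$ identifies an invariant open set $E'\subset E$ with a neighbourhood of $0$ in a graded space $\mathfrak e$. Here $\lambda_t=t^d$ on $\mathfrak e_d$. Let $k\ge0$ be minimal with $\mathfrak e_{>k}=0$. In Example (a), $k=0$.

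Grade $\mathcal T=\mathbb R[x]\otimes\mathfrak e$ by total degree, so that $\sigma\in\mathcal T_0$. Using the Lie derivative, define
$$D:\mathfrak W\to\mathcal T,\quad D\xi=L_\xi\sigma,\qquad \mathfrak g=\ker D,\quad \mathfrak m=\mathfrak g_{<0},\quad \mathcal C=\operatorname{coker}D .$$
Linearizing $L_\eta$ at $\sigma$ gives a representation $\rho$ of the stabilizer $\mathfrak g$ on $\mathcal T$, with $\rho(\eta)D\xi=D[\eta,\xi]$. Thus $\mathfrak g$ acts on $\mathcal C$, and we set
$$\mathcal H=H^0(\mathfrak m,\mathcal C).$$

Write $H^q_d=H^q_d(\mathfrak m,\mathfrak g)$. Let $\Pi$ be any graded linear map from cochains to cohomology that sends each cocycle to its class. Fix homogeneous Lie algebra generators $X_i\in\mathfrak m_{-a_i}$ of $\mathfrak m$.

**Theorem 1.** We have $\mathfrak m\cong\operatorname{gr}T_pM$, and $\mathfrak g$ is the Tanaka prolongation of $\mathfrak g_{\le k}$. The space $\mathcal H$ is finite-dimensional. For $d\ge0$ there is an exact sequence
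$$0\to H^1_d\to\mathfrak e_d\to\mathcal H_d\to H^2_d\to0, \tag{2}$$
so $\mathcal H_d=H^2_d$ for $d>k$. After choices depending only on the type and on $\sigma$, the following hold for every admissible structure $S$ of this type.

**(a) Prolongation.** There is a tower of submersions $M\leftarrow Q^0\leftarrow Q^1\leftarrow\cdots$, natural under local equivalences, with $Q^\ell\subset\mathcal P^\ell$ and $\dim Q^\ell=\dim\mathfrak g_{\le\ell}$. It carries a natural $\widehat{\mathfrak g}$-valued absolute parallelism $\theta$. The set
$$Q_\sigma=\{z\in\varprojlim Q^\ell:s_0(z)=\sigma\}$$
projects onto the set of points with symbol $\sigma$.

Write $d\theta=\frac12\gamma(\theta,\theta)$ and $\kappa=\gamma|_{\wedge^2\mathfrak m}$, and let $\nabla_\eta$ be the derivations dual to $\theta$.

**(b) Generation.** There is a natural function $h=\sum_{d\ge0}h_d$ with values in $\mathcal H_{\ge0}$, such that $h_d=\Pi\kappa_d$ for $d>k$, with the following property. Give
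$$\nabla_Ih_j=\nabla_{X_{i_1}}\cdots\nabla_{X_{i_m}}h_j$$
the weight $j+a_{i_1}+\dots+a_{i_m}$. Then each Taylor coefficient of $s(z)$, and each component of each iterated derivative of $\gamma$, is a universal weighted-homogeneous polynomial in the $\nabla_Ih_j$ of positive weight, with coefficients analytic in $h_0$. Each such identity holds on $Q^\ell$ for large $\ell$.

**(c) Equivalence.** Let $z\in Q_\sigma$ and $z'\in Q'_\sigma$ belong to structures $S$ and $S'$. The $\nabla_Ih_j$ of weight $\le\ell$ agree at $z$ and $z'$ if and only if $s(z)$ and $s'(z')$ agree in degrees $\le\ell$. They all agree if and only if $z'z^{-1}$ is a formal equivalence. Every formal equivalence at a point with symbol $\sigma$ arises in this way.

**(d) Finite type.** If $\dim\mathfrak g<\infty$, the germs $(Q^\ell,z)$ stabilize to a germ $(Q,z)$. A diffeomorphism $(Q,z)\to(Q',z')$ comes from a local equivalence if and only if it preserves $\theta$ and $h$. For analytic structures, the formal equivalences in (c) converge.

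For a $G$-structure, the only generator besides the harmonic curvature is $h_0$, which records the variation of the symbol. If the symbol is constant, the locus $s_0=\sigma$ is open in each $Q^\ell$ and covers $M$, and $h_0=0$ there.

**Theorem 2.** Suppose $\mathcal H_{<0}=0$. This holds in Examples (a) and (b) whenever $\mu\le2$.

**(a)** One can select components $y_\alpha$ of the $\nabla_Ih_j$, exactly $\dim\mathcal C_d$ of each weight $d>0$, with the following property. For arbitrary real numbers $c_\alpha$ there are a smooth admissible $S$ and $z\in Q_\sigma$ with $y_\alpha(z)=c_\alpha$. The pair $(S,z)$ is unique up to formal equivalence. Writing $Z(t)=\sum\dim Z_d\,t^d$, we have
$$\mathcal C(t)=\frac{\mathcal H(t)-H^3(t)+H^4(t)-\cdots}{\prod_i(1-t^{w_i})}. \tag{3}$$

**(b)** No family of fewer than $\dim\mathcal H$ universal invariants generates all of them under differentiation along $\mathfrak m$.

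Here a *universal invariant* is an analytic function of finitely many Taylor coefficients of $s(z)$, defined near $\sigma$.

## 3. The prolongation

### Homogeneity

Let $\mathcal P'\subset\mathcal P$ be the open set where $s_0(\phi)(0)\in E'$. There $s(\phi)$ is $E'$-valued, and existence of the limit means that
$$s(\phi)=\sigma+v,\qquad v=v_0+v_1+\cdots,\quad v_d\in\mathcal T_d.$$
Say that a function of $v$ *has weight $d$* if it is a polynomial in $v_1,v_2,\dots$, homogeneous of weight $d$ when $v_j$ has weight $j$, with coefficients analytic in $v_0$. A function of negative weight is zero.

**Lemma 1.** For $\xi\in\mathfrak W_j$, the component $(L_\xi(\sigma+v))_d$ has weight $d-j$. For $\xi\in\widehat{\mathfrak W}_{\ge\ell}$ with $\ell\ge1$,
$$s(\phi\exp\xi)\equiv s(\phi)+L_{\xi_\ell}s_0(\phi)\pmod{\widehat{\mathcal T}_{>\ell}}. \tag{4}$$

*Proof.* The Lie derivative has the form
$$L_\xi s=\sum_i\xi^i\partial_is+\sum_{i,\ 1\le|\alpha|\le r}(\partial^\alpha\xi^i)R_{i\alpha}(s),$$
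where the $R_{i\alpha}$ are analytic generators of the $\Gamma$-action. By (1), $\lambda_tR_{i\alpha}(e)=t^{w\cdot\alpha-w_i}R_{i\alpha}(\lambda_te)$. Hence $\Delta_tL_\xi s=t^jL_\xi\Delta_ts$. In particular $D$ and $\rho$ respect the gradings.

The component $(L_\xi s)_d$ is analytic in finitely many $v_i$. It is multiplied by $t^{d-j}$ under $v_i\mapsto t^iv_i$. Expanding in $v_1,v_2,\dots$ gives the first claim. Integrating $\frac d{dt}s(\phi\exp t\xi)=L_\xi s(\phi\exp t\xi)$ gives (4). ∎

**Lemma 2.** The algebra $\mathfrak m$ commutes with the $\hat Y_i$. Hence evaluation $\mathfrak m\to V$ at $0$ is injective.

*Proof.* A homogeneous $\xi\in\mathfrak m$ preserves the flag $\pi\sigma$, which is spanned by the $\hat Y_i$. So $[\xi,\hat Y_i]$ is a combination, with function coefficients, of the $\hat Y_l$ with $w_l\le w_i$. It therefore has degree $\ge-w_i$. It is also homogeneous of degree $<-w_i$, so it vanishes. A field that commutes with a frame and vanishes at $0$ is zero. ∎

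### The tower

Choose graded complements
$$\mathfrak W=\mathfrak g\oplus\mathfrak c,\qquad \mathcal T=D\mathfrak W\oplus N,$$
with projections $p_{\mathfrak g}$ and $p_N$. Identify $N$ with $\mathcal C$. Define $K:\mathcal T\to\mathfrak c$ by $DK=1-p_N$, so that $KD=1-p_{\mathfrak g}$. Put
$$B_v\xi=L_\xi(\sigma+v)-D\xi .$$

By Lemma 1, $1+KB_v$ is block triangular with respect to degree. Its diagonal blocks are $1+KB_{v_0}$, and $B_0=0$. Choose decreasing open balls $U_\ell\subset N_0$, shrinking to $0$, such that these blocks are defined and invertible on $\mathfrak W_{\le\ell}$ for $v_0\in U_\ell$. In these degrees
$$\Lambda_v=(1+KB_v)^{-1}$$
is defined, and its block from degree $j$ to degree $d$ has weight $d-j$.

By (4), $v_d$ is a function on an open subset of $\mathcal P^d$. Define
$$Q^\ell=\{\phi\in\mathcal P^\ell: v_0\in U_\ell,\ \ v_d\in N_d\text{ for }1\le d\le\ell\}.$$
This is natural under local equivalences.

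For $0\le j\le\ell$ and $v_0\in U_\ell$, the map $K(D+B_{v_0}):\mathfrak W_j\to\mathfrak c_j$ restricts to $1+KB_{v_0}$ on $\mathfrak c_j$. It is therefore onto, with kernel of dimension $\dim\mathfrak g_j$.

For $j=0$ this map is the vertical derivative of the defining equation $Kv_0=0$. So $Q^0\to M$ is a submersion with fibres of dimension $\dim\mathfrak g_0$. For $\ell\ge1$, (4) shows that $Q^\ell$ is an affine bundle of rank $\dim\mathfrak g_\ell$ over the open set $\{v_0\in U_\ell\}\subset Q^{\ell-1}$. Thus
$$\dim Q^\ell=n+\dim\mathfrak g_0+\dots+\dim\mathfrak g_\ell, \tag{5}$$
and every point with $v_0=0$ lifts to $Q_\sigma$. No assumption on the prolongations at nearby points has been used.

If the symbol is constant, $\{s_0=\sigma\}\subset\mathcal P^0$ is a reduction to the stabilizer of $\sigma$. It has the same dimension as $Q^0$, so it is open in $Q^0$.

### The parallelism

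On $\mathcal P$ consider the $\widehat{\mathfrak W}$-valued Gelfand–Kazhdan form $\omega(\dot\phi)=(d\phi)^{-1}\dot\phi$. It is injective and $\mathcal G$-equivariant, reproduces the generators of $\mathcal G$, and satisfies
$$ds=L_\omega s,\qquad d\omega=\tfrac12[\omega,\omega], \tag{6}$$
with the usual bracket of vector fields.

Since $\mathfrak W$ starts in degree $-\mu$, the truncation $\omega_{\le\ell}$ descends to $\mathcal P^{\ell+\mu}$. At each point there it induces an injection of the underlying tangent space of $\mathcal P^\ell$ into $\mathfrak W_{\le\ell}$. Put $\theta=p_{\mathfrak g}\omega$ on the tower.

**Proposition 3.** At each point of $Q^{\ell+\mu}$, the form $\theta_{\le\ell}$ identifies the underlying tangent space of $Q^\ell$ with $\mathfrak g_{\le\ell}$. Degree by degree,
$$\omega=\Lambda_v\theta,\qquad \nabla_\eta v=\Phi_\eta(v):=p_NB_v\Lambda_v\eta,\qquad \gamma(\eta,\zeta)=p_{\mathfrak g}[\Lambda_v\eta,\Lambda_v\zeta]. \tag{7}$$

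*Proof.* Work in degrees $\le\ell$, including the negative degrees, where $v$ vanishes. By (6), $dv=D\omega+B_v\omega$. Along $Q^\ell$ the left side lies in $N$. Applying $K$ gives $(1+KB_v)\omega=\theta$. Applying $p_N$ gives $dv=p_NB_v\omega$.

Thus $\theta_{\le\ell}$ is injective. By (5) and Lemma 2 it is bijective, and $\dim\mathfrak m=n$. The formula for $\gamma$ follows by applying $p_{\mathfrak g}$ to the second equation in (6). ∎

This is the meaning of "absolute parallelism" on the tower. For a function $f$ on $Q^\ell$, the derivatives $\nabla_\eta f$ are the coefficients of $df$ in $\theta$, and they are functions on $Q^{\ell+\mu}$. Part (a) of Theorem 1 is proved.

Since $\dim\mathfrak m=n$, Lemma 2 shows that $\mathfrak m$ and $\operatorname{span}\{\hat Y_i\}$ are the right- and left-invariant fields of one local graded Lie group. So $\mathfrak m\cong\operatorname{gr}T_pM$.

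## 4. Cohomology

**Lemma 4.** For $q>0$, $H^q(\mathfrak m,\mathfrak W)=H^q(\mathfrak m,\mathcal T)=0$. Evaluation at $0$ gives $\mathfrak W^{\mathfrak m}\cong V$, which lies in negative degrees, and $\mathcal T^{\mathfrak m}\cong\mathfrak e$.

*Proof.* Both modules have the form $\mathbb R[x]\otimes\mathfrak f$, where $X\in\mathfrak m$ acts as differentiation along $X$ plus a matrix of functions. Let $U$ be the enveloping algebra of $\mathfrak m$. Consider the graded module map
$$\mathbb R[x]\otimes\mathfrak f\to\operatorname{Hom}_{\rm gr}(U,\mathfrak f),\qquad f\mapsto\big(u\mapsto(uf)(0)\big).$$
If $f$ vanishes to exact ordinary order $m$, some product of $m$ elements of $\mathfrak m$ sends $f$ to a function nonzero at $0$, because $\mathfrak m$ spans $T_0V$. So the map is injective. By Poincaré–Birkhoff–Witt, both sides have the same dimension in each degree. The module is therefore coinduced from the zero subalgebra, and Shapiro's lemma applies. ∎

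Take the long exact sequences of
$$0\to\mathfrak g\to\mathfrak W\to D\mathfrak W\to0,\qquad 0\to D\mathfrak W\to\mathcal T\to\mathcal C\to0.$$
They give (2), and
$$H^q(\mathfrak m,\mathcal C)\cong H^{q+2}(\mathfrak m,\mathfrak g)\qquad(q\ge1). \tag{8}$$
They also give $H^0_d=0$ for $d\ge0$ and $H^1_d=0$ for $d>k$. These two conditions characterize the Tanaka prolongation of $\mathfrak g_{\le k}$.

The graded dual $\mathcal C^*$ is a submodule of $\mathcal T^*$, a free $U$-module of finite rank. As $U$ is Noetherian, $\mathcal H^*=\mathcal C^*/\mathfrak m\mathcal C^*$ is finite-dimensional.

We now regard invariants as functions of $v\in\widehat N_{\ge0}$. By (7), $\kappa_d$ has weight $d$.

**Lemma 5.** For $d>k$, the differential of $\Pi\kappa_d$ at $v=0$ restricts to an isomorphism $\mathcal H_d\to H^2_d$.

*Proof.* Let $u\in\mathcal H_d\subset N_d$ and put $c(X)=K\rho(X)u$ for $X\in\mathfrak m$. Invariance of the class of $u$ gives $Dc(X)=\rho(X)u$. Hence $\partial c$ is $\mathfrak g$-valued, and it represents the image of $u$ under the two connecting maps that define the isomorphism in (2).

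Now $\Lambda_{\varepsilon u}X=X-\varepsilon c(X)+O(\varepsilon^2)$. By (7), the first variation of $\kappa(X,Y)$ is
$$-p_{\mathfrak g}\big([c(X),Y]+[X,c(Y)]\big)=-p_{\mathfrak g}\,\partial c(X,Y)=-\partial c(X,Y),$$
where we used $p_{\mathfrak g}c=0$. ∎

## 5. Generation and equivalence

Define $h_d=\Pi\kappa_d$ for $d>k$. For $0\le d\le k$, let $h_d$ be the image of $v_d$ under a fixed projection $N_d\to\mathcal H_d$. In both cases $h_d$ has weight $d$ and vanishes at $v=0$, and its differential there is injective on $\mathcal H_d$.

**Proof of Theorem 1(b).** For $d\ge0$ consider the function of weight $d$
$$\Theta_d(v)=\Big(h_d(v),\ \big(\Phi_{X_i}(v)_{d-a_i}\big)_i\Big).$$
On the tower it equals $(h_d,(\nabla_{X_i}v_{d-a_i})_i)$, with $v_j=0$ for $j<0$.

Since $B_0=0$ and $\Lambda_0=1$, we have
$$\Phi_X(v)=X\cdot v+O(v^2), \tag{9}$$
where $X\cdot v$ is the action on $N\cong\mathcal C$. A vector killed by all $X_i$ lies in $\mathcal H$. Hence the differential of $\Theta_d$ at $0$ is injective on $N_d$. Choose a left inverse $T_d$. Then
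$$T_d\Theta_d=v_d+q_d(v), \tag{10}$$
where $q_d$ has weight $d$ and vanishes to second order at $0$.

For $d=0$, on the tower $\Theta_0=(h_0,0)$. The inverse function theorem applied to (10) expresses $v_0$ as an analytic function of $h_0$, for small $v_0$.

For $d>0$, homogeneity gives
$$q_d=M_d(v_0)v_d+q_d'(v_0,\dots,v_{d-1}),\qquad M_d(0)=0.$$
Therefore, for small $v_0$,
$$v_d=(1+M_d(v_0))^{-1}\Big(T_d\big(h_d,(\nabla_{X_i}v_{d-a_i})_i\big)-q_d'\Big).$$
Since the $U_\ell$ shrink to $0$, these identities hold on all of $Q^\ell$ for large $\ell$, and may be differentiated. By induction and the Leibniz rule, $v_d$ is a polynomial of weight $d$ of the required form.

By (7), each component of each derivative of $\gamma$ is a function of $v$ of some weight. The claim follows for these as well. ∎

**Proof of Theorem 1(c).** At $z$ and $z'$ we have $v_0=0$ and $h_0=0$. By (b), the $\nabla_Ih_j$ of weight $\le\ell$ determine $v_1,\dots,v_\ell$. By (7), the converse holds. The equation $s(z)=s'(z')$ says exactly that $z'z^{-1}$ is a formal equivalence. Finally, if $f$ is a formal equivalence, then $fz$ is privileged and $s'(fz)=s(z)$, so $fz\in Q'_\sigma$. ∎

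**Proof of Theorem 1(d).** For large $\ell$ the maps $Q^{\ell+1}\to Q^\ell$ are open embeddings, so the germs stabilize. Lifts of equivalences preserve $\theta$ and $h$ by naturality.

Conversely, let $\Psi$ preserve $\theta$ and $h$. By (b) and (7), it preserves $v$ and $\omega$. The form $\omega|_{x=0}$ is onto $V$, and its kernel is the vertical bundle of $Q\to M$. So $\Psi$ covers a local diffeomorphism $f$.

Choose coordinates $y$ on $M'$ and put
$$u=y\circ f\circ\phi-y\circ\Psi(\phi).$$
This is a formal series in $x$ whose coefficients are germs on $Q$. It satisfies $u|_{x=0}=0$ and $du=L_\omega u$. Suppose its terms of ordinary degree $<m$ vanish identically, where $m\ge1$. The terms of degree $m-1$ in the equation show that the derivative of $u_m$ along $\omega|_{x=0}$ is zero. Hence $u_m=0$. By induction $\Psi(\phi)=f\phi$. Since $\Psi$ preserves $s$, we get $f^*S'=S$.

In the analytic case, $Q$, $\theta$ and $h$ are analytic. If $v(z)=v(z')$, then by (7) all iterated derivatives of $\gamma$ and $h$ agree at $z$ and $z'$. It is classical that these values determine the Taylor series of $\theta$ and $h$ in the exponential coordinates of the parallelism. Identifying these coordinates gives an analytic $\Psi$ preserving $\theta$ and $h$. The resulting equivalence $f$ has Taylor series $z'z^{-1}$. ∎

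## 6. Proof of Theorem 2

In the examples with $\mu\le2$, the space $\mathcal T_{<0}$ is the tangent space of $\mathrm{Fl}$ at the standard flag. The linear fields of degree $-1$ map onto it, so $\mathcal C_{<0}=0$. In general, $\mathcal H_{<0}=0$ implies $\mathcal C_{<0}=0$, since the lowest nonzero component of $\mathcal C$ is $\mathfrak m$-invariant.

**Realization.** We show that every $v\in\widehat N_{\ge0}$ with $v_0$ small comes from an admissible structure. By Borel's lemma, choose a smooth structure $S$ near $0\in V$ with Taylor series $s=\sigma+v$.

Let $\mathfrak z\subset\mathfrak W_{<0}$ consist of the fields vanishing at $0$. It is a graded complement of $\mathfrak m$, so $D:\mathfrak z\to\mathcal T_{<0}$ is bijective. Consider
$$(q,\xi)\longmapsto s(q+\mathrm{id}+\xi)_{<0},\qquad q\in V,\ \xi\in\mathfrak z.$$
This map vanishes at $(0,0)$. Its $\xi$-derivative there is $\xi\mapsto(L_\xi s)_{<0}$, which is block triangular with invertible diagonal blocks $D+B_{v_0}$. The implicit function theorem gives a smooth family of charts $\phi_q$ at $q$, with $\phi_0=\mathrm{id}$, such that $s(\phi_q)$ has degree $\ge0$.

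Thus $\Delta_ts(\phi_q)$ converges, and the flag of the limit at $x=0$ is near the standard one. We can therefore write $\pi s(\phi_q)$ as $1+u(x)$ applied to the standard flag, with $u_{ij}=0$ unless $w_i>w_j$. By (1), $\delta_t^{-1}u(\delta_tx)\delta_t$ converges. So the $j$-th column of $1+u$ is a vector field of degree $\ge-w_j$, and $u(0)=0$.

A bracket of sections of $F^{-i}$ and $F^{-j}$ then has degree $\ge-i-j$, so its value at $q$ lies in $F^{-i-j}$. Hence $F$ is a filtration, the $\phi_q$ are privileged, and $S$ is admissible near $0$.

**Part (a).** By (9), for any universal invariant $f$,
$$d(\nabla_Xf)_0(u)=df_0(X\cdot u). \tag{11}$$
By Theorem 1(b), the differentials of the components of the $\nabla_Ih_j$ of weight $d$ span $N_d^*$. For each $d>0$, select components $y_\alpha$ whose differentials form a basis.

On $v_0=0$, the $y_\alpha$ of weight $d$ equal an invertible linear function of $v_d$ plus a polynomial in $v_1,\dots,v_{d-1}$. So the equations $y_\alpha=c_\alpha$ have a unique solution $v\in\widehat N_{>0}$. It is realized by the construction above, and uniqueness follows from Theorem 1(c).

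The graded Euler characteristic of the complex $\wedge^\bullet\mathfrak m^*\otimes\mathcal C$ is $\mathcal C(t)\prod_i(1-t^{w_i})$. Together with (8), this gives (3).

**Part (b).** Suppose each $v_d$ is a universal differentiable function of finitely many $\mathfrak m$-derivatives of $f^1,\dots,f^m$. By realization, these are identities in $v$ near $0$. Let $u\in\mathcal H$ be killed by all $df^b_0$. By (11), it is also killed by the differentials of all their $\mathfrak m$-derivatives. So it is killed by every $dv_d$, and $u=0$. Hence $m\ge\dim\mathcal H$. ∎

**Example.** Consider a contact sub-Riemannian $5$-manifold. At a point where the two skew eigenvalues of the Levi form have equal modulus, $\mathfrak g_0=\mathfrak u(2)$. Elsewhere $\mathfrak g_0=\mathfrak u(1)^2$. In both cases $\mathfrak g_{>0}=0$ [M2].

Near a point of the first kind the dimension of the prolongation generally jumps between $7$ and $9$. Theorem 1 gives a $9$-dimensional parallelism over a whole neighbourhood. From $\mathcal C(t)=\mathcal T(t)-\mathfrak W(t)+\mathfrak g(t)$ we obtain
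$$\mathcal C(t)=\frac{10-t^{-2}}{(1-t)^4(1-t^2)}+t^{-2}+4t^{-1}+4=3+16t+64t^2+\cdots .$$
So $h_0$ has three components, and there are $16$ free invariants of weight one and $64$ of weight two.

## 7. The Hong–Morimoto prolongation

We now work on the normal step prolongation $\mathscr S_WQ^{(k)}$ of an arbitrary proper structure of order $k$ in the sense of [HM]. Its structure function is $\gamma=\kappa+\tau+\nu$, according as two, one or no arguments lie in $\mathfrak m$. (In [HM], $\nu$ is called $\sigma$.) Derivatives along $\mathfrak m$ are *horizontal*, and those along $\mathfrak g_{\ge0}$ are *vertical*.

For $\xi\in\mathfrak g_a$ put $|\xi|=\max(-a,1)$. The $\mathfrak g_c$-component of $\gamma(\xi,\eta)$ has modified degree $c+|\xi|+|\eta|$. Let $\gamma_{[m]}$ and $\gamma^{[m]}$ be the parts of modified degree $m$ and $\le m$. Put
$$\kappa_H=\sum_{m>k}\Pi\kappa_{[m]},\qquad \tau_H(A)=\Pi\big(\tau_{[k+1]}(A,\cdot)\big)\in H^1_k\quad(A\in\mathfrak g_0\oplus\dots\oplus\mathfrak g_{k-1}).$$

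**Theorem 3.** Every component of every iterated derivative of $\gamma$ is a universal polynomial in the horizontal derivatives of $\kappa_H$ and the derivatives of $\gamma^{[k]}$ and $\tau_H$, order zero included. For $k=0$, the horizontal derivatives of $\kappa_H$ alone suffice.

For $k\ge1$ the data $\gamma^{[k]}$ are not normalized and must be retained. An example is the torsion of a flat metric connection, for which $H^2_1=0$.

*Proof.* Let $A\in\mathfrak g_a$ and $B$ have nonnegative degree, and let $X\in\mathfrak g_x$ with $x<0$. We use the following facts from [HM, §§2.5, 3 and Theorem 4.1].

* $\tau(A,X)$ has degree $\ge a+x$, with constant leading component, and $\nu$ has values in $\mathfrak g_{\ge0}$.
* $\nabla_A\kappa_{[m]}=0$ for $a>m>k$.
* For $m>k$ we have $\kappa_{[m]}\in W^2_m$, and $\tau_{[m]}(A,\cdot)\in W^1_{m-1}$ if $a<m-1$. The spaces $W^q$ are complements of $\operatorname{im}\partial$, so $(\partial,\Pi)$ is injective on them.
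* Modulo polynomials in $\gamma^{[m-1]}$, the fundamental identities say:
  1. $\partial\kappa_{[m]}$ is linear in the $\nabla_X\kappa_{[m-|X|]}$;
  2. $\partial\tau_{[m]}(A,\cdot)-\nabla_A\kappa_{[m-1]}$ is linear in the $\nabla_X\tau_{[m-|X|]}$, for $a\le m-1$;
  3. $[\nu_{[m]}(A,B),X]$ is linear in $\nabla_X\nu_{[m-|X|]}$, $\nabla_A\tau_{[m-1]}$ and $\nabla_B\tau_{[m-1]}$.

Let $\mathcal B$ be the algebra generated by the listed invariants. Give $\nabla_{\xi_1}\cdots\nabla_{\xi_p}\gamma_{[m]}$ the *level* $m+\sum|\xi_i|$. Assume that all such terms of level $<L$ lie in $\mathcal B$, and consider level $L$. In each step below we induct on $m$; the cases $m\le k$ are generators. When identities 1–3 are differentiated up to level $L$, the omitted polynomials give products of terms of level $<L$, which lie in $\mathcal B$.

*Derivatives of $\tau$.* For $m=k+1$, identity 2 and injectivity of $(\partial,\Pi)$ express $\tau_{[m]}$ through $\tau_H$ and derivatives of $\gamma^{[k]}$. For $m>k+1$, project identity 2 onto $\operatorname{im}\partial$ along $W^2_{m-1}$. This removes $\nabla_A\kappa_{[m-1]}$. Since $H^1_{m-1}=0$, the map $\partial$ is injective on $W^1_{m-1}$. We can thus solve for $\tau_{[m]}$, differentiate, and use induction on $m$.

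*Derivatives of $\nu$.* An element of $\mathfrak g_{\ge0}$ is determined by its brackets with $\mathfrak m$. Use identity 3, the previous step, and induction on $m$.

*Derivatives of $\kappa$ containing a vertical letter.* Let $f$ be a horizontal derivative of $\kappa_{[m]}$, of level $l$. From $[\nabla_A,\nabla_X]=\nabla_{\tau(A,X)}$, induction on the number of derivatives gives $\nabla_Cf=0$ whenever $\deg C>l$. Hence
$$[\nabla_A,\nabla_X]f=\sum_{x\le c\le l}\nabla_{\tau^c(A,X)}f,$$
where $\tau^c$ is the $\mathfrak g_c$-component. Each term is a component of $\tau$ of level $\le l+|X|+1$, times a derivative of $f$ of level $\le l+|X|$.

After further differentiation up to level $L$, the first factor lies in $\mathcal B$ by the first step, and the second has level $<L$. So, modulo $\mathcal B$, we may move the innermost vertical letter next to $\kappa_{[m]}$. The result vanishes if $a>m$. Otherwise identity 2 for $m+1$ reduces it to derivatives of $\tau$.

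*Horizontal derivatives of $\kappa$.* The component $\kappa_{[m]}$ is a linear function of $\Pi\kappa_{[m]}$ and $\partial\kappa_{[m]}$. Use identity 1 and induction on $m$.

This completes the induction on $L$. For $k=0$, $\gamma^{[0]}$ is constant and $\tau_H$ is absent. ∎

## 8. Scope

In infinite type with varying symbol, the neighbourhood covered by $Q^\ell$ may shrink as $\ell$ grows. Theorem 2 is proved only when $\mathcal H_{<0}=0$, and its minimality statement concerns horizontal differentiation.

Finite type cannot be dropped from the convergence statement in Theorem 1(d). Euler's vector field $x^2\partial_x+(y-x^2)\partial_y$ is an admissible structure formally equivalent to $x^2\partial_x+y\partial_y$. The two are not analytically equivalent, because the centre manifold $y=\sum_{m\ge1}m!\,x^{m+1}$ diverges.
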